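\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}
\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corr}{\operatorname{corr}}

\title{On the Sensitivity of the $0$--$1$ Test for Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $0$--$1$ test of Gottwald and Melbourne needs at least of order
$\epsilon^{-2}$ data points to detect a chaotic signal of amplitude
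$\epsilon$ on a periodic background. We modify the test by removing the
leading principal components from the mean square displacement. On any
analytic quasiperiodic background with $m$ frequencies, the modified test
detects every ergodic signal of positive entropy from of order
$\log^m(1/\epsilon)$ data points. No Diophantine condition and no decay of
correlations are required. For weak chaos that need not be additive, with
entropy rate $h$ at resolution $\epsilon$, of order
$h^{-1}\log^{m+1}(1/\epsilon)$ points suffice. We prove that both orders are
optimal among all tests.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Chaos is hardest to recognise when it is weak and most of the observed motion
is regular. This happens just beyond a period doubling cascade, where an orbit
cycles through narrow bands, and when an oscillator is weakly coupled to a
chaotic system. The practical question is then how much data is needed.

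The $0$--$1$ test of Gottwald and Melbourne~\cite{GM04,GM05} decides between
regular and chaotic dynamics from the growth of a mean square displacement.
In~\cite{GM09a} they made the test more sensitive by subtracting the
oscillation caused by the mean of the data and by measuring growth with a
correlation coefficient $K_c$. The supporting theory~\cite{GM09b} first lets
the number of data points $N$ tend to infinity. It gives $K_c=1$ at frequencies
$c$ where the power spectrum exists and is positive (see~\cite{GM16} for later
results on positivity). It gives $K_c=0$ for $C^r$ observables of a rotation
of the $m$-torus, when $r>3m/2$, for almost every rotation vector and almost
every $c$.

Another family of tests uses weighted Birkhoff averages~\cite{DY,SM}, which
converge at a stretched exponential rate for analytic observables of
Diophantine rotations~\cite{TL}. Ruth and Bindel~\cite{RB} learn the weights
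from a Hankel matrix of the data. Their guarantees concern Diophantine tori,
and they point out that the behaviour on chaotic orbits is left open.

In this paper, we give a version of the $0$--$1$ test with guarantees for both
kinds of dynamics at finite $N$, and we show that its sensitivity is optimal.
The table lists the order of $N$ that is sufficient for this test, and
necessary for any test, as $\epsilon\to0$. The regular motions have $m$
frequencies, on which no condition is imposed.

\begin{center}
\begin{tabular}{l|l|l|l}
Weak chaos & Regular motions & Order of $N$ & Theorems\\ \hline
additive, amplitude $\epsilon$ & analytic & $\log^m(1/\epsilon)$
 & \ref{thm-main}, \ref{thm-lower}\\
additive, amplitude $\epsilon$ & $C^r$, $r>0$ & $\epsilon^{-m/r}$
 & \ref{thm-main}, \ref{thm-lower}\\
rate $h$ at resolution $\epsilon$ & analytic & $h^{-1}\log^{m+1}(1/\epsilon)$
 & \ref{thm-entropy}
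\end{tabular}
\end{center}

\noindent By comparison, the test of~\cite{GM09a} returns $0$ whenever
$N\epsilon^2\to0$, even if the background has period two
(Proposition~\ref{prop-old}).

\subsection{Recipe for the deflated test}
\label{sec-recipe}

Let $\phi(1),\dots,\phi(N)$ be real data. The test has three parameters: a
cutoff $n=n_{\rm cut}\le N/2$, a rank $k$, and a resolution $\alpha>0$.
Put $J=N-n+1$, so that $J\ge n+1$ and $J>N/2$.
\begin{enumerate}
\item Form the $J\times n$ trajectory matrix
$H_\phi=(\phi(t+j))_{0\le t<J,\;1\le j\le n}$, with singular values
$\sigma_1\ge\sigma_2\ge\cdots$.
\item Delete the $k$ leading terms of its singular value decomposition, and
call the result $H_\phi^{(k)}$. For $1\le s\le n$ let
$e_{c,s}=(e^{ic},\dots,e^{isc},0,\dots,0)^T\in\mathbb C^n$. The {\em deflated
mean square displacement} is
\[
D^{(k)}_c(s)=J^{-1}|H^{(k)}_\phi e_{c,s}|^2 .
\]
\item Compute the correlation coefficient $K_c=\corr(\xi,\Delta)$ of the
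vectors
\[
\xi(s)=s,\qquad \Delta(s)=D_c^{(k)}(s)+\alpha^2n\sin(\sqrt2\,s),
\qquad s=1,\dots,n.
\]
\item Take the median of $K_c$ over $c$, as in~\cite{GM09a}. Alternatively,
skip step~3 and average the displacement over $c$:
\begin{equation}\label{eq-K}
S_k(\phi)=\frac1{2\pi n}\int_0^{2\pi}D_c^{(k)}(n)\,dc
=\frac1{Jn}\sum_{i>k}\sigma_i^2,\qquad
K=\frac{S_k(\phi)}{S_k(\phi)+\alpha^2}.
\end{equation}
\end{enumerate}
In both versions a value near $0$ is read as regular and a value near $1$ as
chaotic. The symbol $K$ always refers to~\eqref{eq-K}.

Sections~\ref{sec-MSQ}--\ref{sec-c} treat steps 2--4 in turn.
Section~\ref{sec-finite} contains the lower bounds and the results on
nonadditive chaos. Sections~\ref{sec-cont} and~\ref{sec-noise} deal with
oversampling and measurement errors.

\begin{rmk}
The correlation method and the damping term $\sin(\sqrt2\,s)$ are taken
from~\cite{GM09a}. Steps 1 and 2 use the decomposition of singular spectrum
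analysis~\cite{BK,VG}, and the low rank of Hankel matrices of exponential
sums is classical. Martingale approximation of Fourier sums without mixing
rates is used as in Peligrad and Wu~\cite{PW}. The contribution here is the
determination of the orders in the table and the proof that this recipe
attains them.
\end{rmk}

\section{Deflation of the mean square displacement}
\label{sec-MSQ}

The finite-data form of the mean square displacement of~\cite{GM09a} is
\[
M_c(s)=\frac1J\sum_{t=0}^{J-1}\Bigl|\sum_{j=1}^s e^{ijc}\phi(t+j)\Bigr|^2
=J^{-1}|H_\phi e_{c,s}|^2 .
\]
Their modified displacement is $D_c(s)=M_c(s)-V_{\rm osc}(c,s)$, where
$V_{\rm osc}(c,s)=(E\phi)^2(1-\cos sc)/(1-\cos c)$. The subtracted term is the
displacement of the rank one matrix with all entries $E\phi$. Deflation
subtracts $k$ rank one contributions instead, and lets the data choose them.

For real $J\times n$ matrices we write
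\[
\langle A,B\rangle=\frac1{Jn}\sum_{t,j}A_{tj}B_{tj},\quad
\|A\|^2=\langle A,A\rangle,\quad
\|A\|_{(k)}^2=\frac1{Jn}\sum_{i\le k}\sigma_i(A)^2 .
\]
Note that $\|H_\phi\|\le\max|\phi|$. We use two standard facts, the first being
the Eckart--Young theorem:
\begin{equation}\label{eq-EY}
\|A^{(k)}\|=\min_{\rank B\le k}\|A-B\|,\qquad
\|A\|_{(k)}=\max_{\rank B\le k,\ \|B\|\le1}\langle A,B\rangle .
\end{equation}
Thus $S_k(\phi)^{1/2}$ is the distance from $H_\phi$ to the matrices of rank at
most $k$, and $\|\cdot\|_{(k)}$ is a norm bounded by $\|\cdot\|$. The
Carleson--Hunt maximal inequality in $L^2$~\cite{Hunt}, applied to each row,
gives an absolute constant $C_0$ with
\begin{equation}\label{eq-CH}
\int_0^{2\pi}\max_{s\le n}\frac{|Ae_{c,s}|^2}{Jn}\,\frac{dc}{2\pi}
\le C_0\|A\|^2 .
\end{equation}

The next lemma is a familiar estimate from low rank denoising. What matters
for us is that the size of $B$ plays no role.

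\begin{lemma}\label{lem-stable}
If $A=B+G$ and $\rank B\le k$, then $\|A^{(k)}-G\|\le2\|G\|_{(2k)}$.
\end{lemma}

\begin{proof}
The matrix $G'=G-A^{(k)}=(A-A^{(k)})-B$ has rank at most $2k$.
By~\eqref{eq-EY}, $\|G-G'\|=\|A^{(k)}\|\le\|G\|$. Expanding the square gives
$\|G'\|^2\le2\langle G,G'\rangle\le2\|G\|_{(2k)}\|G'\|$.
\end{proof}

\subsection{Regular signals}

Let $\eta:\{0,1,2,\dots\}\to(0,\infty)$ be nonincreasing. The class
$\Q=\Q(m,\eta)$ consists of the series $u(j)=g(\theta+j\omega)$ where
$\theta,\omega\in\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$ are arbitrary and
$g:\mathbb T^m\to\mathbb R$ has the following property. For every $L$, it is
uniformly within $\eta(L)$ of a real trigonometric polynomial with modes
$|\ell|_\infty\le L$. The two main examples are
\[
\eta(L)=\Lambda e^{-\beta L}\ \ \text{(analytic class)},\qquad
\eta(L)=\Lambda(1+L)^{-r}\ \ \text{($C^r$ class)}.
\]
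By the theorems of Bernstein and Jackson, every analytic or $C^r$ function $g$
belongs to such a class. For $k\ge2$ we write $\eta_k=\eta(L)$, where $L$ is the
largest integer with $2(2L+1)^m\le k$. Thus $L\sim\frac12(k/2)^{1/m}$.

\begin{prop}\label{prop-regular}
Let $u\in\Q$ and $k\ge2$. There is a matrix $B$ of rank at most $k/2$ with
$\|H_u-B\|\le\eta_k$. Consequently, for every series $w$,
\begin{equation}\label{eq-reg}
S_k(u)^{1/2}\le\eta_k,\qquad
S_k(u+w)^{1/2}\ge S_{2k}(w)^{1/2}-\eta_k .
\end{equation}
\end{prop}

\begin{proof}
Let $B$ be the trajectory matrix obtained by replacing $g$ with its
approximating polynomial. Each of the $(2L+1)^m$ modes contributes a multiple
of the rank one matrix $(e^{it\ell\cdot\omega}e^{ij\ell\cdot\omega})_{t,j}$.
This proves the first claim and the first inequality. If $\rank B'\le k$, then
$\rank(B'-B)\le2k$ and
$\|H_{u+w}-B'\|\ge\|H_w-(B'-B)\|-\eta_k$, which gives the second.
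\end{proof}

\subsection{Chaotic signals}
\label{sec-chaotic}

Let $f$ be an ergodic measure preserving map of a standard probability space
$(X,\mu)$. Passing to the natural extension, we assume that $f$ is invertible.
For a real observable $v\in L^2(\mu)$ we write $v(j)=v(f^jx)$. Let $\Pi$ be the
Pinsker $\sigma$-algebra, the largest invariant $\sigma$-algebra on which $f$
has zero entropy, and set
\[
v^\perp=v-E(v|\Pi),\qquad \kappa=\|v^\perp\|_2 .
\]
Then $\kappa>0$ precisely when the time series $v(j)$ generates a factor of
positive entropy.

For $v,w\in L^2$, Birkhoff's theorem shows that the first $N$ partial sums of
$v(j)w(j)-\int vw\,d\mu$ are almost surely $o(N)$, uniformly. Since $J>N/2$,
\begin{equation}\label{eq-erg}
\langle H_v,H_w\rangle\to\int vw\,d\mu\quad\text{a.s.\ as $N\to\infty$,
uniformly in $n\le N/2$.}
\end{equation}

By the Rokhlin--Sinai theorem~\cite{RS}, there are $\sigma$-algebras
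$\F_j=f^{-j}\F_0$ which increase with $j\in\mathbb Z$, generate the full
$\sigma$-algebra, and have intersection $\Pi$. Call $d$ {\em elementary} if
\[
d=E(w_1|\F_b)-E(w_1|\F_{-b})\quad\text{for some bounded $w_1$ and some $b\ge1$.}
\]
By martingale convergence, the elementary functions are dense in
$\{w\in L^2:E(w|\Pi)=0\}$.

The following lemma says that a small fraction of the principal components
cannot carry much of a chaotic signal.

\begin{lemma}\label{lem-spread}
Let $w\in L^2$ with $E(w|\Pi)=0$, and let $\tau>0$. There is $\gamma>0$ such
that, for almost every $x$ and all large $N$,
\[
\|H_w\|_{(k)}\le\tau\quad\text{for all $n\le N/2$ and $1\le k\le\gamma n$.}
\]
\end{lemma}

\begin{proof}
Put $F(y)=\|H_y\|_{(k)}$, a seminorm on $\mathbb R^N$. Each $y(j)$ occurs at
most $n$ times in $H_y$, so $F$ is $J^{-1/2}$-Lipschitz in the Euclidean norm.

First let $Z\in\mathbb R^N$ be standard Gaussian and let $R=J^{-1}H_Z^TH_Z$.
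Then $ER_{jj}^2=1+2/J$, and $ER_{jl}^2=1/J$ for $j\ne l$. Writing
$|R|_F^2=\sum R_{jl}^2$, we get $E|R|_F^2=n+n(n+1)/J\le2n$. Now $nF(Z)^2$ is
the sum of the $k$ largest eigenvalues of $R$, which is at most
$\sqrt k\,|R|_F$. Hence $EF(Z)\le(2k/n)^{1/4}$. Gaussian
concentration~\cite[Theorem~5.5]{BLM} gives, for $\lambda>0$,
\begin{equation}\label{eq-gauss}
Ee^{\lambda F(Z)}\le\exp\bigl(\lambda(2k/n)^{1/4}+\lambda^2/(2J)\bigr).
\end{equation}

Next let $y(1),\dots,y(N)$ be martingale differences bounded by $a$, and let
$\Psi:\mathbb R^N\to\mathbb R$ be convex. We use Hoeffding's
comparison~\cite{Hoeffding}. Given the past, $y(N)$ has mean zero and lies in
$[-a,a]$, so replacing it by an independent symmetric sign $\pm a$ does not
decrease $E\Psi(y)$. After averaging over that sign the function is still
convex, so we can do the same with $y(N-1),\dots,y(1)$. Since
$E(Z_j|\operatorname{sign}Z_j)=\sqrt{2/\pi}\operatorname{sign}Z_j$, Jensen's
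inequality then gives $E\Psi(y)\le E\Psi(a\sqrt{\pi/2}\,Z)$. Take
$\Psi=\exp(\lambda F/(2a))$ and $\lambda=Jt$, with $t>0$. By~\eqref{eq-gauss}
and Markov's inequality,
\begin{equation}\label{eq-mart}
\mathbb P\bigl(F(y)>2a((2k/n)^{1/4}+t)\bigr)\le e^{-Jt^2/2}\le e^{-Nt^2/4}.
\end{equation}

Finally, choose an elementary $d$ with $\|w-d\|_2<\tau/2$. By~\eqref{eq-erg},
eventually $\|H_{w-d}\|_{(k)}\le\tau/2$. The function $d$ is the sum of the
$2b$ functions $E(w_1|\F_i)-E(w_1|\F_{i-1})$, $-b<i\le b$. The time series of
each is a martingale difference sequence bounded by $a=2\|w_1\|_\infty$. Choose
$\gamma$ and $t$ with $4ab((2\gamma)^{1/4}+t)\le\tau/2$. The
bound~\eqref{eq-mart} is summable over $k\le n\le N$ and over $N$, so the
Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Computation of $K_c$}
\label{sec-Kc}

We use two elementary facts about correlation coefficients. First, if a vector
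with standard deviation $\sigma>0$ is perturbed by a vector of root mean square
$\tau\sigma$, then its correlation with $\xi$ changes by at most $2\tau$.
Second, for $\vartheta\notin\pi\mathbb Z$ the vectors $\sin\vartheta s$ and
$\cos\vartheta s$ have variance tending to $\frac12$, and their correlation with
$\xi$ is $O(1/n)$. Throughout this section $n,k,\alpha,\epsilon$ may depend on
$N$, and $n\to\infty$.

\subsection{Regular dynamics}

\begin{thm}\label{thm-Kc0}
Let $\phi\in\Q$ and $k\ge2$. If $\eta_k/\alpha\to0$, then $K_c\to0$ in measure
as a function of $c$. If $\sqrt n\,\eta_k/\alpha\to0$, then $K_c\to0$ uniformly
in $c$. Both limits are uniform over $\phi\in\Q$.
\end{thm}

\begin{proof}
By~\eqref{eq-reg}, $\|H_\phi^{(k)}\|\le\eta_k$. So
$\max_sD_c^{(k)}(s)/(\alpha^2n)$ has mean over $c$ at most
$C_0\eta_k^2/\alpha^2$ by~\eqref{eq-CH}. By the Cauchy--Schwarz inequality it is
at most $n\eta_k^2/\alpha^2$ for every $c$. Hence $\Delta(s)/(\alpha^2n)$
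approaches $\sin(\sqrt2\,s)$ uniformly in $s$, in the stated senses.
\end{proof}

In particular, for analytic motion the resonant values of $c$ described
in~\cite{GM09a} disappear.

\subsection{Weakly chaotic dynamics}

For $w\in L^2$, the power spectrum
\[
V_w(c)=\lim_{s\to\infty}\frac1s
\Bigl\|\sum_{j=1}^se^{ijc}\,w\circ f^j\Bigr\|_2^2
\]
exists for almost every $c$. It is the density, with respect to $dc/2\pi$, of
the absolutely continuous part of the spectral measure of $w$; this is the
Fej\'er--Lebesgue theorem for measures~\cite[Chapter~III]{Zygmund}. Thus
$\int V_w\,dc/2\pi\le\|w\|_2^2$. The definition shows that $V_w^{1/2}$ is
subadditive in $w$.

\begin{thm}\label{thm-Kc1}
Suppose that $E(v|\Pi)$ lies in the closed span of the eigenfunctions of $f$.
Let $\phi=u+\epsilon v$, where $u\in\Q$ may depend on $N$ and (measurably) on
$x$. Assume that
\[
k\to\infty,\quad k/n\to0,\quad n/N\to0,\quad (\eta_k+\alpha)/\epsilon\to0 .
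\]
Then $K_c\to1$ in $dc\times\mu$ measure on the set $\{V_v(c)>0\}\times X$.
\end{thm}

\begin{proof}
{\em Step 1: deflation isolates the chaotic part.}
Fix $\tau>0$. Choose a real finite sum $v_0$ of eigenfunctions with
$\|E(v|\Pi)-v_0\|_2<\tau$. The rank of $H_{v_0}$ is bounded, so it is eventually
at most $k/2$. By Proposition~\ref{prop-regular} and~\eqref{eq-erg}, for large
$N$ we can write $\epsilon^{-1}H_\phi=B+G$ with $\rank B\le k$ and
$\|G-H_{v^\perp}\|\le2\tau$. By Lemma~\ref{lem-spread}, eventually
$\|G\|_{(2k)}\le3\tau$. Lemma~\ref{lem-stable} then gives
$\|\epsilon^{-1}H_\phi^{(k)}-H_{v^\perp}\|\le8\tau$. Hence
\begin{equation}\label{eq-isolate}
\|\epsilon^{-1}H_\phi^{(k)}-H_{v^\perp}\|\to0\quad\text{a.s.}
\end{equation}

{\em Step 2: elementary signals.}
Let $d$ be elementary, with autocorrelations $\rho(l)$. These vanish for
$|l|\ge2b$. Put $R=J^{-1}H_d^TH_d-(\rho(j-l))_{j,l}$. We claim that
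$E|R|_F^2=o(n)$. There are $O(n)$ entries with $|j-l|<2b$, and they tend to zero
in $L^2$, uniformly, by the mean ergodic theorem. If $l-j\ge2b$, then
$d(t+j)d(t+l)$ is $\F_{t+l+b}$-measurable and has conditional mean zero given
$\F_{t+l-b}$. Such products are orthogonal when their values of $t$ differ by at
least $2b$, so $ER_{jl}^2\le4b\|d\|_\infty^4/J$. These entries and their
transposes contribute $O(n^2/J)=o(n)$, which proves the claim.

Uniformly in $c$ and $s$,
\[
J^{-1}|H_de_{c,s}|^2=sV_d(c)+O(1)+e_{c,s}^*Re_{c,s}.
\]
Each Fourier coefficient of the last term is a sum of at most $n$ entries from
one diagonal of $R$. By the Parseval and Cauchy--Schwarz inequalities, its mean
square over $c$ is at most $n|R|_F^2$. Therefore
\begin{equation}\label{eq-elem}
\max_{s\le n}\,E\int_0^{2\pi}
\Bigl|\frac{|H_de_{c,s}|^2}{Jn}-\frac snV_d(c)\Bigr|^2\frac{dc}{2\pi}\to0 .
\end{equation}

{\em Step 3: approximation.}
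For functions of $(c,s)$ define the norm $[\,\cdot\,]$ by
\[
[F]^2=\int_0^{2\pi}\Bigl(\frac1n\sum_{s=1}^n|F(c,s)|^4\Bigr)^{1/2}
\frac{dc}{2\pi}.
\]
Put $F_A=|Ae_{c,s}|/\sqrt{Jn}$ and $G_w=(sV_w(c)/n)^{1/2}$. By~\eqref{eq-CH},
$[F_A-F_{A'}]\le C_0^{1/2}\|A-A'\|$. The spectral measure of $E(v|\Pi)$ is pure
point, so $V_v=V_{v^\perp}$ almost everywhere and
$[G_v-G_d]\le\|v^\perp-d\|_2$. Since $|y-z|^4\le|y^2-z^2|^2$ for $y,z\ge0$,
\eqref{eq-elem} gives $[F_{H_d}-G_d]\to0$ in probability.

Take $A=\epsilon^{-1}H_\phi^{(k)}$. Combining these estimates
with~\eqref{eq-erg} and~\eqref{eq-isolate}, and letting $d\to v^\perp$, we obtain
$[F_A-G_v]\to0$ in probability. As $G_v\le V_v(c)^{1/2}$, it follows that the
root mean square over $s$ of
\[
F_A^2-G_v^2=\frac{D_c^{(k)}(s)}{\epsilon^2n}-\frac sn V_v(c)
\]
tends to zero in $dc\times\mu$ measure. On this scale the damping term is at most
$\alpha^2/\epsilon^2\to0$. Where $V_v(c)>0$, the vector $sV_v(c)/n$ has
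correlation $1$ with $\xi$ and standard deviation tending to
$V_v(c)/\sqrt{12}$. Hence $K_c\to1$.
\end{proof}

\begin{rmk}
The hypothesis on $E(v|\Pi)$ holds for every $v$ if $f$ is Bernoulli up to a
finite cycle. This covers the logistic map with an absolutely continuous
ergodic measure of positive entropy~\cite{Led}, whatever the number of bands.
For the analytic class, the parameters can be chosen to satisfy
Theorems~\ref{thm-Kc0} and~\ref{thm-Kc1} simultaneously whenever
$\epsilon\to0$ and $N/\log^m(1/\epsilon)\to\infty$.
\end{rmk}

\section{Averaging over $c$ and determination of $K$}
\label{sec-c}

Theorem~\ref{thm-Kc1} shows that the median of $K_c$ over an interval tends to
$1$ if $V_v>0$ on more than half of that interval. Before deflation one cannot
average the displacement over $c$ instead: by Parseval's identity, the mean of
$M_c(s)$ grows linearly for regular and chaotic data alike. After deflation the
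average is informative. It needs no hypothesis on the spectrum or on
$E(v|\Pi)$, and it allows the usual cutoff $n=N/10$.

\begin{thm}\label{thm-main}
Let $f$ be ergodic and let $v\in L^2(\mu)$ generate a time series of positive
entropy. There is $\gamma>0$ such that for almost every $x$ and all
$N\ge N_0(x)$ the following holds. For all $n\le N/2$, $2\le k\le\gamma n$,
$\epsilon>0$, and every $u$ in any class $\Q(m,\eta)$,
\[
S_k(u)^{1/2}\le\eta_k,\qquad
S_k(u+\epsilon v)^{1/2}\ge\tfrac12\kappa\epsilon-\eta_k .
\]
In particular, with $\alpha=10\eta_k$, the test gives $K<0.01$ for every
$u\in\Q$, and $K>0.99$ for every $u+\epsilon v$ with $\kappa\epsilon\ge202\eta_k$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem-spread} to $v^\perp$ with $\tau=\kappa^2/(4\|v\|_2)$, and
halve the resulting $\gamma$. Let $B=H_v-H_v^{(2k)}$, so that $\rank B\le2k$ and
$\|B\|\le\|H_v\|$. By~\eqref{eq-EY}, for large $N$,
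\[
S_{2k}(v)^{1/2}\,\|H_{v^\perp}\|\ge\langle H_v-B,H_{v^\perp}\rangle
\ge\langle H_v,H_{v^\perp}\rangle-\tau\|H_v\| .
\]
By~\eqref{eq-erg}, the right-hand side tends to $\frac34\kappa^2$ and
$\|H_{v^\perp}\|\to\kappa$, uniformly in $n$. So eventually
\begin{equation}\label{eq-Sv}
S_{2k}(v)\ge\kappa^2/4\quad\text{for all $n\le N/2$ and $k\le\gamma n$.}
\end{equation}
Now apply~\eqref{eq-reg} with $w=\epsilon v$. The last statement follows
from~\eqref{eq-K}.
\end{proof}

The background $u$ may depend on $v$ in any way, and the test does not use its
frequencies. Taking $n=\lfloor N/10\rfloor$ and $k=\lfloor\gamma n\rfloor$, the
test detects all amplitudes
\begin{equation}\label{eq-rates}
\epsilon\ge C\exp(-N^{1/m}/C)\ \ \text{(analytic class)},\qquad
\epsilon\ge CN^{-r/m}\ \ \text{($C^r$ class)},
\end{equation}
where $C$ depends on $v$ and on the class. The parameters can also be chosen
with no knowledge of either, as the following immediate consequence shows.

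\begin{cor}
Take $n=\lfloor N/10\rfloor$, $k=\lfloor N/\log N\rfloor$ and $\alpha=1/\log N$.
Then $K\to0$ for every H\"older observable of every rotation of a torus of any
dimension. Moreover $K\to1$ almost surely for every square integrable ergodic
time series of positive entropy.
\end{cor}

\section{Finite size limits}
\label{sec-finite}

\subsection{The test without deflation}

\begin{prop}\label{prop-old}
Let $\phi(j)=(-1)^j+\epsilon v(j)$, where $v$ is any series with $|v|\le1$.
Suppose that $n\to\infty$ and $n\epsilon^2\to0$. Compute $D_c=M_c-V_{\rm osc}$
with $E\phi$ the sample mean. Then $\corr(\xi,D_c)\to0$ in measure on
$c\in(0,\pi)$.
\end{prop}

\begin{proof}
The mean square displacement of $(-1)^j$ is
$W_c(s)=(1-\cos s(c+\pi))/(1+\cos c)$, which is bounded in $s$.
By~\eqref{eq-CH}, $\max_s|M_c(s)^{1/2}-W_c(s)^{1/2}|$ has mean square over
$(0,2\pi)$ at most $C_0n\epsilon^2$. The sample mean tends to zero, so
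$\max_sV_{\rm osc}(c,s)\to0$ for each $c\in(0,\pi)$. Hence
$\max_s|D_c(s)-W_c(s)|\to0$ in measure. The two facts at the start of
Section~\ref{sec-Kc} complete the proof.
\end{proof}

Thus with $n=N/10$ the median used in~\cite{GM09a} tends to zero when
$N\epsilon^2\to0$.

\subsection{A lower bound for all tests}

\begin{lemma}\label{lem-interp}
Let $q\ge2$ be an integer and $P=q^m$. Every real series $y$ of period $P$ with
$|y|\le\eta(q)$ belongs to $\Q(m,\eta)$.
\end{lemma}

\begin{proof}
Let $\omega=2\pi(q^{-1},q^{-2},\dots,q^{-m})$ and consider the product of Fej\'er
kernels
\[
\Phi(\theta)=\prod_{a=1}^m
\Bigl|\frac1q\sum_{l=0}^{q-1}e^{il\theta_a}\Bigr|^2 .
\]
It is nonnegative, has modes $|\ell|_\infty<q$ and mean $1/P$, and $\Phi(0)=1$.
If $P\nmid j$, write $j=q^{a-1}j'$ with $1\le a\le m$ and $q\nmid j'$. The $a$th
coordinate of $j\omega$ is $2\pi j'/q$, so $\Phi(j\omega)=0$.

If $|\ell|_\infty<q$ and $\ell\cdot\omega\in2\pi\mathbb Z$, then $P$ divides
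$\sum_a\ell_aq^{m-a}$. This forces $\ell_m=0$, then $\ell_{m-1}=0$, and so on.
Hence $\sum_{j=1}^P\Phi(\theta-j\omega)=1$ for all $\theta$. It follows that
$g(\theta)=\sum_{j=1}^Py(j)\Phi(\theta-j\omega)$ satisfies $g(j\omega)=y(j)$ and
$|g|\le\eta(q)$. As approximating polynomial take $0$ for $L\le q$, and $g$
itself for $L>q$.
\end{proof}

\begin{thm}\label{thm-lower}
Let $N\ge2$, $|v|\le1$ and $\epsilon\le\eta(\lceil N^{1/m}\rceil)$. Then the
first $N$ terms of $\epsilon v$ coincide with those of a member of $\Q$. Hence
no test based on $N$ points can classify all of $\Q$ as regular and
$\epsilon v$ as chaotic.
\end{thm}

\begin{proof}
Take $q=\lceil N^{1/m}\rceil$. Extend the $N$ terms by zeros to length $q^m$, and
then periodically. Now apply Lemma~\ref{lem-interp}.
\end{proof}

So for every bounded $v$ of positive entropy, \eqref{eq-rates} is optimal up to
the value of $C$. This proves the first two rows of the table.

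\begin{rmk}
Rationality of $\omega$ is not what causes the obstruction. For $\omega'$ near
$\omega$, the matrix $(\Phi((j-l)\omega'))_{j,l\le P}$ is near the identity and
$\sum_{j\le P}\Phi(\theta-j\omega')$ is uniformly near $1$. If the bound on
$\epsilon$ is halved, the interpolation in Theorem~\ref{thm-lower} therefore works
for an open set of rotation vectors, which includes Diophantine ones.
\end{rmk}

\subsection{Weak chaos that is not additive}

Chaos may also be weak because it produces information slowly, and it need not
be a small stationary addition to a regular motion. We call a random series with
$|\phi|\le1$ {\em $(h,\epsilon)$-chaotic} if
\begin{equation}\label{eq-ball}
\mathbb P\Bigl(\max_{j\le s}|\phi(j)-y(j)|\le\epsilon\Bigr)
\le\epsilon^{-1}e^{-hs}\quad\text{for all $s\ge1$ and $y\in\mathbb R^s$.}
\end{equation}
For a deterministic system the randomness lies in the initial condition,
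and~\eqref{eq-ball} bounds the measure of Bowen balls as seen through the
observable. Stationarity is not assumed.

The key point is that few signals have small $S_k$. We use two classical
results.
\begin{itemize}
\item The Adamyan--Arov--Krein theorem~\cite[Chapter~4]{Peller}: the distance in
operator norm from a bounded Hankel operator on $\ell^2$ to the operators of rank
at most $k$ is attained by a Hankel operator. (For its use in approximation by
exponential sums, see~\cite{BM}.)
\item Warren's theorem~\cite{Warren}, in the form given in~\cite{GJ}: $p$ real
polynomials of degree at most $n$ in $\nu\le p$ variables take at most
$(8enp/\nu)^\nu$ sign patterns in $\{-1,0,1\}^p$.
\end{itemize}

\begin{lemma}\label{lem-cover}
Let $0<\epsilon\le1$, $2\le k\le n$, $n'=\lfloor n/2\rfloor$ and
$\delta=(\epsilon/4N)^2$. There is a set $Y\subset\mathbb R^{n'}$ of at most
$(22n^2/\epsilon)^{4k}$ points with the following property. If $|\phi|\le1$ and
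$S_k(\phi)\le\delta^2$, then $\max_{j\le n'}|\phi(j)-y(j)|\le\epsilon$ for some
$y\in Y$.
\end{lemma}

\begin{proof}
Let $\lambda=\delta^{1/n}$. Put $\psi_j=\lambda^j\phi(j+1)$ for $0\le j\le2n-2$,
and $\psi_j=0$ for larger $j$. Consider the Hankel operator
$\Gamma=(\psi_{j+l})_{j,l\ge0}$. Its leading $n\times n$ block consists of the
first $n$ rows of $H_\phi$, multiplied on both sides by the contraction
$\operatorname{diag}(\lambda^j)$. This block is therefore within operator norm
$\sqrt{Jn}\,\delta\le N\delta$ of a matrix of rank at most $k$. There are at most
$(2n)^2$ other nonzero entries, each of modulus at most $\lambda^n=\delta$, so
they contribute at most $N\delta$ to the norm.

By the Adamyan--Arov--Krein theorem, there is a Hankel operator $(\psi'_{j+l})$
of rank at most $k$ within $2N\delta$ of $\Gamma$. Put $z_j=\lambda^{-j}\psi'_j$.
For $0\le j<n'$ we have $\lambda^{-j}\le\delta^{-1/2}$, so
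\begin{equation}\label{eq-z}
|\phi(j+1)-\operatorname{Re}z_j|\le2N\sqrt\delta=\epsilon/2 .
\end{equation}

The first $k+1$ columns of $(\psi'_{j+l})$ are linearly dependent. Solving for
the last column that occurs in the dependence, and shifting the index if
necessary, gives complex numbers $a_l$ with $z_{j+k}=\sum_{l<k}a_lz_{j+l}$ for
all $j\ge0$. So for $j<n'$, $\operatorname{Re}z_j$ is a fixed polynomial of degree
at most $n$ in $4k$ real variables, namely the real and imaginary parts of
$a_0,\dots,a_{k-1},z_0,\dots,z_{k-1}$.

Consider the polynomials $\operatorname{Re}z_j-l\epsilon$ with $0\le j<n'$ and
$|l|\le\lceil3/(2\epsilon)\rceil$. There are at most $3n/\epsilon$ of them. Repeat
some so that their number is $\lfloor4n/\epsilon\rfloor\ge4k$. By Warren's theorem
they take at most $(22n^2/\epsilon)^{4k}$ sign patterns. By~\eqref{eq-z},
$|\operatorname{Re}z_j|\le3/2$, so the sign pattern arising from $\phi$ places
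each $\operatorname{Re}z_j$ in a known interval of length $\epsilon$. Let $Y$
contain the vector of midpoints for each such pattern, and use~\eqref{eq-z} again.
\end{proof}

\begin{thm}\label{thm-entropy}
Let $\Q$ be the analytic class. There are $C,\epsilon_0>0$, depending only on
$m,\Lambda,\beta$, such that the following holds for $\epsilon\le\epsilon_0$ and
$\epsilon\le h\le1$. Put $N_*=h^{-1}\log^{m+1}(1/\epsilon)$.
\begin{itemize}
\item[(a)] Let $N\ge CN_*$. Take $n=\lfloor N/10\rfloor$,
$\alpha=(\epsilon/4N)^2/10$, and the least $k\ge2$ with $\eta_k\le\alpha/10$. Then
$K<0.01$ for every member of $\Q$. For every $(h,\epsilon)$-chaotic series,
$K>0.99$ with probability at least $1-e^{-hN/40}$.
\item[(b)] Let $N\le N_*/C$. There is a stationary ergodic $(h,\epsilon)$-chaotic
series such that no test based on $N$ points, even a randomised one, is correct
with probability at least $2/3$ both on this series and on each member of $\Q$.
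\end{itemize}
\end{thm}

\begin{proof}
(a) The claim for $\Q$ follows from~\eqref{eq-reg}. The ratio
$N/\log^{m+1}(N/\epsilon)$ increases with $N$ when $\epsilon$ is small. At
$N=CN_*$ we have $N/\epsilon\le\epsilon^{-3}$, provided $\epsilon_0$ is small in
terms of $C$. Hence
\[
\log^{m+1}(N/\epsilon)\le3^{m+1}hN/C\quad\text{for all $N\ge CN_*$.}
\]
Also $k\le C_1\log^m(N/\epsilon)$, where $C_1$, and $C_2$ below, depend only on the
class. So $k\le n$ if $C$ is large. If $K\le0.99$, then
$S_k(\phi)\le99\alpha^2<\delta^2$. By Lemma~\ref{lem-cover} and~\eqref{eq-ball},
this has probability at most
\[
(22n^2/\epsilon)^{4k}\epsilon^{-1}e^{-hn'}
\le\exp\bigl(C_2\log^{m+1}(N/\epsilon)-hN/21\bigr)\le e^{-hN/40},
\]
again for large $C$.

(b) Let $q=\lfloor\beta^{-1}\log(\Lambda/\sqrt\epsilon)\rfloor$ and $P=q^m$. For
small $\epsilon$ we have $\eta(q)\ge\sqrt\epsilon$ and
$P\ge C_3^{-1}\log^m(1/\epsilon)$. The alphabet
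$\mathcal A=3\epsilon\mathbb Z\cap[-\sqrt\epsilon,\sqrt\epsilon]$ has at least
$\epsilon^{-1/3}$ letters. Put $T=\max(P,10N)$. Form a block of length $T$ by
choosing $P$ independent uniform letters and repeating them periodically.
Concatenate independent blocks, and choose the position of time $1$ within its
block uniformly. The resulting series is a function of a stationary irreducible
finite Markov chain, so it is stationary and ergodic.

Condition on the starting position. A window of length $s$ meets the blocks in
pieces of lengths $s_i\le T$, and each piece contains $\min(s_i,P)\ge s_iP/T$
independent letters. An interval of radius $\epsilon$ contains at most one letter
of $\mathcal A$. So the probability in~\eqref{eq-ball} is at most
\[
\exp\Bigl(-s\,\frac{P}{3T}\log(1/\epsilon)\Bigr).
\]
This is at most $e^{-hs}$: if $T=P$ because $h\le1$ and $\epsilon$ is small, and
if $T=10N$ because $N\le N_*/C$, once $C\ge30C_3$.

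With probability at least $0.9$ the first $N$ terms lie in a single block. They
then agree with a member of $\Q$, by Lemma~\ref{lem-interp}. A test that is
correct with probability at least $2/3$ on each member of $\Q$ therefore calls
this series regular with probability at least $0.6$.
\end{proof}

The example in (b) explains the extra logarithm in the third row of the table.
A chaotic series can release its information in bursts and imitate a regular
motion in between.

\section{Continuous time systems}
\label{sec-cont}

When a flow is sampled finely, the power spectrum is negligible for most $c$, and
the median can miss the chaos~\cite{GM09a}. The statistic~\eqref{eq-K} does not
have this problem. For regular flows, \eqref{eq-reg} holds for every sampling
time because $\omega$ is arbitrary.

For the chaotic case, let $f_t$ be a measure preserving flow whose time-one map
satisfies the hypotheses of Theorem~\ref{thm-main}, with constants
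$\gamma,\kappa$. Sample $v$ at intervals $1/p$, where $p\ge1$ is an integer. Take
$n=pn_1$ and $J=pJ_1$ with $J_1>n_1$, and let $2\le k\le\gamma n_1$.

\begin{prop}
With probability tending to $1$ as $J_1\to\infty$, uniformly in $p$, we have
$S_k(u+\epsilon v)^{1/2}\ge\frac13\kappa\epsilon-\eta_k$ for all $u\in\Q$ and
$\epsilon>0$.
\end{prop}

\begin{proof}
Sort the rows and columns of $H_v$ by their residues modulo $p$. This gives $p^2$
submatrices, each distributed as the $J_1\times n_1$ trajectory matrix for the
time-one map. A matrix of rank at most $2k$ has submatrices of rank at most $2k$.
So by~\eqref{eq-EY}, $S_{2k}(v)$ is at least the average of the corresponding
quantities for the submatrices. By~\eqref{eq-Sv}, each of these is at least
$\kappa^2/4$ with probability $1-o(1)$. By Markov's inequality, with probability
$1-o(1)$ at least half of them are. Then $S_{2k}(v)\ge\kappa^2/8$,
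and~\eqref{eq-reg} applies.
\end{proof}

\section{Measurement errors}
\label{sec-noise}

Suppose that the recorded data are $\phi+\zeta$ with $|\zeta(j)|\le\zeta_0$, and
that nothing else is known about the errors. By~\eqref{eq-EY},
\[
|S_k(\phi+\zeta)^{1/2}-S_k(\phi)^{1/2}|\le\|H_\zeta\|\le\zeta_0 .
\]
So Theorem~\ref{thm-main} remains true with $\eta_k$ replaced by $\eta_k+\zeta_0$.
Conversely, let $|v|\le1$ and $\epsilon\le\eta(\lceil N^{1/m}\rceil)+\zeta_0$. By
Theorem~\ref{thm-lower}, the first $N$ terms of $\epsilon v$ are those of a member
of $\Q$ plus an admissible error. For the analytic class, the smallest detectable
amplitude therefore lies between
\[
C^{-1}\bigl(\zeta_0+e^{-CN^{1/m}}\bigr)\quad\text{and}\quad
C\bigl(\zeta_0+e^{-N^{1/m}/C}\bigr).
\]
For worst-case errors, this quantifies the trade-off between noise and weak chaos
discussed in~\cite{GM09a}.

\section{Discussion}
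\label{sec-Discussion}

The sensitivity of the $0$--$1$ test is limited by the bounded oscillations that
regular motion contributes to the mean square displacement. Gottwald and
Melbourne removed the oscillation due to the mean. Removing the leading principal
components, at the cost of one singular value decomposition, lowers the data
requirement on analytic backgrounds from at least $\epsilon^{-2}$ to
$\log^m(1/\epsilon)$. No further change to the test can improve this order.

The results have limits. The upper and lower bounds on $N$ agree up to constant
factors, which we have not determined. The resolution $\alpha$ has to be chosen;
Theorem~\ref{thm-lower} shows that any test valid on all of $\Q$ has such a floor.
We do not claim that $K\approx1$ implies positive entropy, since systems of zero
entropy with a broad spectrum lie outside both alternatives considered here.
Finally, the results are theoretical, and we have not examined numerically how
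the test performs on short records.

\end{document}
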